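\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cE{\mathcal E}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cP{\mathcal P}
\def\eps{\varepsilon}
\def\e{\mathbf{e}}
\def\fl#1{\left\lfloor#1\right\rfloor}
\def\rf#1{\left\lceil#1\right\rceil}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{\bf Large prime factors in\\ Piatetski-Shapiro sequences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baker, Banks, Br\"udern, Shparlinski and Weingartner found a piecewise
linear function $\theta(c)$ on $[\frac{243}{205},2)$ such that $\fl{n^c}$
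infinitely often has a prime factor above $n^{\theta(c)-\eps}$. We give a
short proof of their theorem in its whole range. For $c\ge\frac54$, where
most of the original work lies, we use only an elementary lemma on finite
differences, and we obtain a larger exponent unless $c=\frac54$ or
$c=\frac95$.
\end{abstract}

\section{Introduction}

We write $\fl{t}$ for the greatest integer not exceeding $t$, and $P(m)$ for
the greatest prime dividing an integer $m\ge2$.

Let $c>1$ be a real number that is not an integer. The sequence
$(\fl{n^c})_{n\in\N}$ contains infinitely many primes when
$c<\frac{12}{11}$, by a theorem of Piatetski-Shapiro~\cite{PS}, and indeed
when $c<\frac{243}{205}$, by work of Rivat and Wu~\cite{RW}. For larger $c$
one may at least ask for terms with a large prime factor. Improving on Abud
and on Arkhipov and Chubarikov, Baker, Banks, Br\"udern, Shparlinski and
Weingartner \cite[Theorem~1]{BBBSW} proved that for
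$\frac{243}{205}\le c<2$ and $\eps>0$ one has
$P(\fl{n^c})>n^{\theta(c)-\eps}$ infinitely often, where
$c_0=\frac{24979}{20803}=1.2007\cdots$ and
$$
\theta(c)=\begin{cases}
2-c&\text{on $[\frac{243}{205},c_0)$,}\\[1pt]
3-2c&\text{on $[c_0,\frac{112}{87}]$,}\\[1pt]
(92-49c)/68&\text{on $[\frac{112}{87},\frac{160}{117}]$,}\\[1pt]
(74-31c)/86&\text{on $[\frac{160}{117},\frac{128}{85}]$,}\\[1pt]
(23-10c)/25&\text{on $[\frac{128}{85},\frac{31}{20}]$,}\\[1pt]
(4-2c)/3&\text{on $[\frac{31}{20},\frac53]$,}\\[1pt]
(3-c)/6&\text{on $[\frac53,2)$.}
\end{cases}
$$
Our aim is a short proof of the following statement, which contains theirs.

\begin{theorem}
\label{thm:main}
Put
$$
\Theta(c)=\begin{cases}
1&\text{on $(1,c_0)$,}\\[1pt]
3-2c&\text{on $[c_0,\frac54]$,}\\[1pt]
1/2&\text{on $[\frac54,\frac32]$,}\\[1pt]
\max\{2-c,\,c/9\}&\text{on $[\frac32,2)$.}
\end{cases}
$$
If $1<c<2$ and $\eps>0$, then infinitely many $n$ satisfy
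$P(\fl{n^c})>n^{\Theta(c)-\eps}$. Moreover, $\Theta(c)\ge\theta(c)$
throughout $[\frac{243}{205},2)$.
\end{theorem}

The proof in \cite[\S\S3--6]{BBBSW} is built on a nine-term bound for triple
exponential sums, which is derived there from the double large sieve and the
spacing theorems of Cao and Zhai. The bound is applied three times, each time
after a $B$-process: twice within Chebyshev's method, and once to remove the
prime powers which that method brings in. We use none of these steps.
Instead of counting the multiples of a prime in the sequence, we look for
just one. Let
$$
N_c(m)=\inf\big\{n\in\N:m\mid\fl{n^c}\big\}.
$$

\begin{theorem}
\label{thm:every}
For every sufficiently large integer $m$ we have
\begin{itemize}
\item[$(a)$] $N_c(m)\ll m^2$ if $1<c<\frac32$;
\item[$(b)$] $N_c(m)\ll m^{1/(2-c)}$ if $\frac32\le c<2$;
\item[$(c)$] $N_c(m)\ll m^{9/c}$ if $1<c<2$.
\end{itemize}
\end{theorem}

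With $m$ prime, this settles the range $c\ge\frac54$. The proof, in
\S\ref{sec:every}, involves no exponential sums. Where the slope of a smooth
sequence is nearly an integer, the sequence moves so slowly modulo one that
it cannot jump over a short interval. The same principle lies behind the
bound of Bambah and Chowla~\cite{BC} for gaps between sums of two squares.
The closest uses of it that we know for $\fl{n^c}$ are by Deshouillers,
Drmota and M\"ullner~\cite{DDM} and by Wijaya~\cite{Wij}, who find long runs
of even terms near points where the Taylor coefficients of $t^c$ are suitably
placed modulo two.

For $c<\frac54$ we allow a few exceptional moduli.

\begin{theorem}
\label{thm:most}
Fix $c\in(1,2)$ and $\vartheta\in(0,1)$, and assume that either
\begin{itemize}
\item[$(a)$] $\vartheta<3-2c$, or
\item[$(b)$] $c<c_0$, and $\vartheta$ is close enough to $1$ in terms of $c$.
\end{itemize}
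Then, for some $\eta>0$, all but $O(M^{1-\eta})$ of the integers
$m\in(M,2M]$ satisfy $N_c(m)\ll m^{1/\vartheta}$.
\end{theorem}

We prove this in \S\ref{sec:most} from two general estimates that are also
quoted in~\cite{BBBSW}: a bound of Robert and Sargos, and an exponent pair of
Huxley. Here the ideas are not new. Part~$(a)$ is the computation of
\cite[\S5, Case~1]{BBBSW}, freed from Chebyshev's method. Part~$(b)$ is a
pared-down form of the bilinear argument of Heath-Brown~\cite{HB83}. It
replaces \cite[\S6]{BBBSW}, which appeals to a further multilinear estimate
of Baker, and in which the exponent $1$ is already implicit.

Theorem~\ref{thm:main} is deduced in \S\ref{sec:large}. We end that section
with a remark on the companion result of \cite{BBBSW} for $c>2$.

\section{Notation and preliminaries}
\label{sec:notation}

We put $\gamma=1/c$, $\e(t)=e^{2\pi it}$, $\{t\}=t-\fl{t}$ and
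$\Delta F(n)=F(n+1)-F(n)$, and $m\sim M$ stands for $M<m\le2M$. Implied
constants may depend on $c$, $\vartheta$ and $\eps$. An \emph{arc of length
$\delta$} is the image in $\R/\Z$ of a closed interval of length $\delta$; it
is the whole circle if $\delta\ge1$. Until the final remark we assume that
$1<c<2$.

There are two ways to recognize a multiple of $m$ in the sequence. The first
is
\begin{equation}
\label{eq:direct}
m\mid\fl{n^c}\quad\Longleftrightarrow\quad\{n^c/m\}<1/m.
\end{equation}
The second is that, for $m,\ell\in\N$ and $x\ge1$,
\begin{equation}
\label{eq:inverse}
m\ell\le4x^c\ \text{ and }\ \{-(m\ell)^\gamma\}\le\tfrac1{10}x^{1-c}
\quad\Longrightarrow\quad N_c(m)\le5x.
\end{equation}
Indeed, we have
$(m\ell+1)^\gamma-(m\ell)^\gamma\ge\gamma(5x^c)^{\gamma-1}>\frac1{10}x^{1-c}$,
so that $n=\rf{(m\ell)^\gamma}$ satisfies $m\ell\le n^c<m\ell+1\le5x^c$.

The three known results below are not needed in \S\ref{sec:every}.

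\begin{lemma}
\label{lem:selberg}
Let $\cJ$ be an arc of length $\delta\in(0,1)$. There are complex numbers
$a_h$ with $|a_h|\le1$, depending only on $\cJ$, such that
$$
\biggl|\sum_{1\le h\le2/\delta}a_h\sum_{r=1}^R\e(hy_r)\biggr|\ge\frac R6
$$
whenever the real numbers $y_1,\dots,y_R$ all lie outside $\cJ$ modulo one.
\end{lemma}

\begin{proof}
Let $K=\fl{2/\delta}$. Selberg's minorant (see \cite[Chapter~1]{Mont}) is a
real trigonometric polynomial $S\le\mathbf 1_\cJ$ of degree at most $K$ with
mean value $\delta-1/(K+1)\ge\delta/2$. Thus
$|\widehat S(h)|\le\int_0^1|S|\le3\delta/2$. Take
$a_h=2\widehat S(h)/(3\delta)$ and expand the inequality $\sum_rS(y_r)\le0$.
\end{proof}

\begin{lemma}
\label{lem:RS}
For $U,M,L\in\N$ and $T>1$ we have
\begin{multline*}
\sum_{h\sim U}\sum_{m\sim M}\biggl|\sum_{\ell\sim L}
\e\biggl(T\,\frac{h(m\ell)^\gamma}{U(ML)^\gamma}\biggr)\biggr|\\
\ll(UML)^{1+\eps}\biggl(\Bigl(\frac{T}{UML^2}\Bigr)^{1/4}
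+\frac1{L^{1/2}}+\frac1T\biggr).
\end{multline*}
\end{lemma}

\begin{proof}
This is a case of Robert and Sargos \cite[Theorem~3]{RS}.
\end{proof}

\begin{lemma}
\label{lem:pair}
Let $(\kappa,\lambda)=(\frac{3843}{8480}+\eps,\frac{4304}{8480}+\eps)$. For
$M\ge1$ and real $y\ne0$ we have
$$
\sum_{m\sim M}\e(ym^\gamma)\ll Z^\kappa M^\lambda+Z^{-1},
\qquad\text{where }Z=|y|M^{\gamma-1}.
$$
\end{lemma}

\begin{proof}
The process $BA^4$ of \cite[Chapter~3]{GK}, applied to Huxley's exponent pair
$(\frac{32}{205}+\eps,\frac{269}{410}+\eps)$ from \cite{Hux}, shows that
$(\kappa,\lambda)$ is an exponent pair for every small $\eps>0$.
\end{proof}

\section{On the divisibility of $\fl{n^c}$ by a given integer}
\label{sec:every}

Everything in this section rests on the following lemma.

\begin{lemma}
\label{lem:diff}
For $k\in\N$ and $A\ge1$ there is a constant $C=C(k,A)\ge3$ with the
following property. Let $\rho>0$, let $\cI$ be a set of at least $C/\rho$
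consecutive natural numbers, and let $F:\N\to\R$ satisfy
$$
\rho\le\Delta^kF(n)\le A\rho\qquad(n\in\cI).
$$
Then the numbers $F(n)$, $n\in\cI$, meet every arc of length
$C\rho^{2^{1-k}}$.
\end{lemma}

\begin{proof}
We may assume that $\rho<1$, as otherwise the arc is the whole circle. As $n$
runs through $\cI$, the quantity $\Delta^{k-1}F(n)$ increases in steps of at
most $A\rho$, and its total increase is at least $(\#\cI-1)\rho\ge2$. For
$k=1$ this proves the lemma with $C=3A$.

For $k\ge2$ we use induction. Put
$$
C'=C(k-1,2),\qquad B=(2AC')^{1/2},\qquad\mu=B\rho^{1/2},\qquad C=BC'.
$$
Then $C'\mu^{2^{2-k}}\le C\rho^{2^{1-k}}$, so it is enough to treat arcs of
length $C'\mu^{2^{2-k}}$, and we may assume that $\mu<1$. There is then an
integer $a$ such that $\Delta^{k-1}F(n)$ crosses the whole interval
$[a+\mu,a+2\mu]$. It stays in that interval for at least
$$
\fl{\frac{\mu}{A\rho}}=\fl{\frac{2C'}{\mu}}\ge\frac{C'}{\mu}
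$$
consecutive $n\in\cI$. For these $n$ the function
$G(n)=F(n)-a\binom n{k-1}$ satisfies $\mu\le\Delta^{k-1}G(n)\le2\mu$. Since
$G(n)\equiv F(n)\pmod1$, the inductive hypothesis for $G$ gives the result.
\end{proof}

\begin{corollary}
\label{cor:mono}
Fix $k\in\{2,3\}$ and $\alpha\in\R\setminus\Z$. There is a constant $C_1\ge1$
such that, if $J\ge1$ and $T\ge C_1J^{k-1}$, then the numbers
$T(j/J)^\alpha$, $j\sim J$, meet every arc of length
$C_1(T/J^k)^{2^{1-k}}$.
\end{corollary}

\begin{proof}
Let $F(t)=T(t/J)^\alpha$. For $j\sim J$ we have $\Delta^kF(j)=F^{(k)}(\xi)$
with some $\xi\in(j,j+k)$. This has constant sign and is of order $T/J^k$.
There are at least $J/2$ integers $j\sim J$, so Lemma~\ref{lem:diff} applies
to $F$ or to $-F$ once $C_1$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
We apply Corollary~\ref{cor:mono} three times. Let $K$ be a constant that is
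large in terms of $c$.

$(a)$ Put $x=Km^2$, and take $k=2$, $\alpha=\gamma$, $J=x^c/m$, $T=x$. Then
$T(j/J)^\alpha=(mj)^\gamma$, and
$$
T/J=K^{1-c}m^{3-2c},\qquad(T/J^2)^{1/2}=K^{-1/2}x^{1-c}.
$$
The first quantity exceeds $C_1$ for large $m$, because $c<\frac32$. Hence
some $j\sim J$ has $\{-(mj)^\gamma\}\le\frac1{10}x^{1-c}$, and
\eqref{eq:inverse} gives $N_c(m)\le5Km^2$.

$(b)$ Take $k=2$, $\alpha=c$, $J=Km^{1/(2-c)}$, $T=J^c/m$. Then
$T(j/J)^\alpha=j^c/m$. Since $c-1\ge2-c$, we have
$$
T/J\ge K^{c-1},\qquad(T/J^2)^{1/2}=K^{c/2-1}/m.
$$
Hence some $j\sim J$ has $\{j^c/m\}<1/m$, and \eqref{eq:direct} gives
$N_c(m)\le2J$.

$(c)$ Take $k=3$, $\alpha=c$, $J=K^2m^4$, $T=(dJ)^c/m$, where $d$ is the
least natural number for which $T\ge KJ^2$. Since $c<2$ we have $d\ge2$. Thus
$d\le2(d-1)$, and the minimality of $d$ shows that $T<4KJ^2$. Now
$T(j/J)^\alpha=(dj)^c/m$, and
$$
T/J^2\ge K,\qquad(T/J^3)^{1/4}<(4/K)^{1/4}/m.
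$$
Hence some $j\sim J$ has $\{(dj)^c/m\}<1/m$, and \eqref{eq:direct} gives
$N_c(m)\le2dJ=2(mT)^\gamma\ll m^{9/c}$.
\end{proof}

\section{Divisibility by almost all integers}
\label{sec:most}

\begin{proof}[Proof of Theorem~\ref{thm:most}]
We may suppose that $M$ is a large integer. Put
$$
L=\rf{M^{c/\vartheta-1}},\qquad x=(ML)^\gamma,\qquad
\delta=\tfrac1{10}x^{1-c},\qquad H=2/\delta,
$$
so that
\begin{equation}
\label{eq:sizes}
M\asymp x^\vartheta,\qquad L\asymp x^{c-\vartheta},\qquad
H=20x^{c-1}=20ML/x.
\end{equation}
Let $\cE$ be the set of $m\sim M$ with $N_c(m)>5x$. We have to show that
$\#\cE\ll M^{1-\eta}$. The starting point is that, by \eqref{eq:inverse}, for
each $m\in\cE$ the numbers $(m\ell)^\gamma$, $\ell\sim L$, all avoid the arc
$[-\delta,0]$.

$(a)$ Lemma~\ref{lem:selberg} gives
$$
L\,\#\cE\ll\sum_{h\le H}\sum_{m\sim M}
\biggl|\sum_{\ell\sim L}\e\bigl(h(m\ell)^\gamma\bigr)\biggr|.
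$$
Apply Lemma~\ref{lem:RS} with $T=Ux$ to each block $h\sim U$, where
$U=1,2,4,\dots$ and $U\le H$. The term $h=1$ is the case $U=1$, $T=x/2$ of
the same lemma. Since $x/(ML^2)=20/(HL)$, we obtain
$$
\frac{\#\cE}{M}\ll x^\eps\biggl(\Bigl(\frac{H^3}{L}\Bigr)^{1/4}
+\Bigl(\frac{H^2}{L}\Bigr)^{1/2}+\frac1x\biggr).
$$
By \eqref{eq:sizes} we have $H^3/L\asymp x^{\vartheta-(3-2c)}$, and the
result follows on taking $\eps$ small.

$(b)$ Let $\cP$ be the set of primes $\ell\sim L$, so that
$\#\cP\gg L/\log x$. For $m\in\cE$, apply Lemma~\ref{lem:selberg} to the
numbers $(m\ell)^\gamma$, $\ell\in\cP$. The coefficients $a_h$ do not depend
on $m$, so
\begin{align}
\frac{L^2\,\#\cE}{(\log x)^2}
&\ll\sum_{m\sim M}\biggl|\sum_{h\le H}\sum_{\ell\in\cP}
a_h\,\e(h\ell^\gamma m^\gamma)\biggr|^2\notag\\
\label{eq:square}
&\le\sum_{h_1,h_2\le H}\ \sum_{\ell_1,\ell_2\in\cP}
\biggl|\sum_{m\sim M}\e(ym^\gamma)\biggr|,
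\qquad y=h_1\ell_1^\gamma-h_2\ell_2^\gamma.
\end{align}

We first count the quadruples with $|y|\le L^{\gamma-2}/32$. They satisfy
$$
\bigl|(\ell_1/\ell_2)^\gamma-h_2/h_1\bigr|\le1/(32L^2).
$$
Distinct fractions $\ell_1/\ell_2$ lie in $(\frac12,2)$ and differ by at
least $1/(4L^2)$, so their $\gamma$th powers differ by more than $1/(16L^2)$.
Thus $(h_1,h_2)$ determines $\ell_1/\ell_2$. If $\ell_1\ne\ell_2$, this ratio
determines both primes. If $\ell_1=\ell_2$, the bound on $y$ forces
$h_1=h_2$. There are therefore at most $H^2+HL\ll HL$ such quadruples, and
they contribute $O(HLM)$ to \eqref{eq:square}.

For every other quadruple, $Z=|y|M^{\gamma-1}$ satisfies
$$
x/(ML^2)\ll Z\ll Hx/M\ll L,
$$
and Lemma~\ref{lem:pair} bounds the sum over $m$ by
$O(L^\kappa M^\lambda+ML^2/x)$. Altogether,
$$
\frac{\#\cE}{M(\log x)^2}\ll
\frac HL+H^2L^\kappa M^{\lambda-1}+\frac{H^2L^2}{x}.
$$
By \eqref{eq:sizes}, each term on the right has the order of a power of $x$.
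The first exponent is $\vartheta-1<0$. As $\vartheta\to1$, the other two tend
to
$$
(2+\kappa)(c-1)-(1-\lambda)=\tfrac{20803}{8480}(c-c_0)+c\eps
\qquad\text{and}\qquad4c-5.
$$
Both limits are negative if $c<c_0$ and $\eps$ is small, which proves $(b)$.
\end{proof}

\begin{remark}
For $c<\frac65$ the classical pair $(\kappa,\lambda)=(\frac12,\frac12)$ is
enough in $(b)$. Thus Theorem~\ref{thm:main} depends on the work of Huxley
only for $\frac65\le c<c_0$, and on that of Robert and Sargos only for
$c_0\le c<\frac54$.
\end{remark}

\section{Large prime factors}
\label{sec:large}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\vartheta\in(\Theta(c)-\eps,\Theta(c))$ close to $\Theta(c)$. Then
infinitely many primes $p$ satisfy $N_c(p)\ll p^{1/\vartheta}$. For
$c\ge\frac54$, Theorem~\ref{thm:every} shows that all large primes do. For
$c<\frac54$ we use Theorem~\ref{thm:most}: there are $\gg M/\log M$ primes
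$p\sim M$, and only $O(M^{1-\eta})$ exceptions. Given such a prime, put
$n=N_c(p)$. Then
$$
P(\fl{n^c})\ge p\gg n^\vartheta,
$$
and $n\ge p^\gamma$ tends to infinity with $p$. This proves the first
assertion.

It remains to compare the exponents. For $c\le\frac54$ the inequality
$\Theta(c)\ge\theta(c)$ is clear from the definitions. On $[c_0,2)$ the
function $\theta$ is continuous and strictly decreasing, with
$\theta(\frac54)=\frac12$ and $\theta(\frac32)=\frac{55}{172}<\frac13$. Hence
$\theta<\frac12=\Theta$ on $(\frac54,\frac32]$, and
$\theta<\frac13\le\Theta$ on $[\frac32,\frac53]$. Finally, on $[\frac53,2)$
we have
$$
\theta(c)=\frac{3-c}6=\frac14\,(2-c)+\frac34\cdot\frac c9\le\Theta(c),
$$
with equality only at $c=\frac95$.
\end{proof}

\begin{remark}
For non-integral $c>2$, \cite[Theorem~2]{BBBSW} gives
$P(\fl{n^c})>n^{\beta/c^2}$ infinitely often, with an absolute constant
$\beta>0$. That is already a brief application of Vinogradov's method, and we
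claim no simplification. For completeness we record the argument, using a
later estimate that gives $\beta=\frac18$.

Heath-Brown \cite[Theorem~1]{HB17} shows that if $k\ge3$ and $f$ is a real
function with a continuous $k$th derivative satisfying
$|f^{(k)}|\asymp\rho$ on $[N,2N]$, then
$$
\sum_{n\sim N}\e(f(n))\ll_k N^{1+\eps}\Bigl(\rho^{\frac1{k(k-1)}}
+N^{-\frac1{k(k-1)}}+N^{-\frac2{k(k-1)}}\rho^{-\frac2{k^2(k-1)}}\Bigr).
$$
Let $p$ be a large prime, $k=\rf c+1\ge4$, $N=p^{2k^2}$, and $f(t)=ht^c/p$
with $1\le h\le4p$. Then $\rho=hN^{c-k}/p$ lies between $N^{-5/2}$ and $4/N$,
so the sum is $O(N^{1-1/k^2+\eps})=o(N/p)$. By Lemma~\ref{lem:selberg} with
$\cJ=[0,1/(2p)]$ and \eqref{eq:direct}, some $n\sim N$ has $p\mid\fl{n^c}$.
Since $k<2c$, we have $p>n^{1/(8c^2)}$ for large $p$.
\end{remark}

\end{document}
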